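\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\widetilde{\mathrm{Tr}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cok}{\mathfrak{cok}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Pent}{\mathfrak{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the higher loop parts of the Johnson cokernel}
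\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant's loop traces jointly detect the stable cokernel of the Johnson homomorphism, and Kuno and Sato proved that the first two are enough in degree $6$.
We show that the first two are enough in degree $n$ if and only if $n\le 11$.
In general, the first $\lfloor n/3\rfloor$ traces are enough, and at least $\lfloor (2n-8)/7\rfloor$ are needed.
The proofs reduce the problem to a linearized pentagon equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Johnson cokernel and the loop traces}

The ground field is $\Q$.
Fix a symplectic vector space $H$ of dimension $2g$, and write $\h=\bigoplus_{n\ge1}\h(n)$ for the Lie algebra of $H$-colored tree-shaped Jacobi diagrams, graded by the number of trivalent vertices.
It is the target of the Johnson homomorphism of a genus $g$ surface with one boundary component \cite{Mor93}.
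Hain \cite{Hai97} proved that the image is the subalgebra $\m$ generated by $\h(1)$.
The quotient $\cok(n)=\h(n)/\m(n)$ is the Johnson cokernel in degree $n$.

Elements of $\cok(n)$ are detected by trace maps.
After the work of Morita \cite{Mor93}, Enomoto and Satoh \cite{ES14}, and Conant, Kassabov and Vogtmann \cite{CKV13}, Conant \cite{Con16} constructed maps
\[
\Tr_r\colon \cok(n)\to\widetilde{\Omega}_{r,n+2-2r},\qquad 1\le r\le \lfloor n/2\rfloor+1,
\]
written here in the notation of \cite{KS25}.
The map $\Tr_r$ contracts $r$ pairs of leaves of a tree by the symplectic form, and $\Tr_1$ is the Enomoto--Satoh trace.
Conant showed that these maps are jointly injective for $g\gg n$.

We ask how many of them are needed.
One is enough for $n\le5$, but not for $n=6$ \cite{ES14,MSS15}.
Kuno and Sato \cite[Theorem~1.2]{KS25} proved that two are enough for $n=6$.
Later, Naef and Willwacher \cite{NW26} found the stable $\Sp$-decomposition of $\cok(n)$ for all $n$.
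They also defined a second sequence of maps, the higher Enomoto--Satoh traces, and worked them out for $n\le 6$, where only the first two are nonzero.
Kuno's survey \cite{Kun26} asks how the two sequences are related.

\subsection{Main results}

\subsubsection{The first two traces}

We determine all the degrees in which the theorem of Kuno and Sato holds.

\begin{theorem}\label{thm:two}
For $g\gg n$, the map
\[
\Tr_1\oplus\Tr_2\colon\cok(n)\to\widetilde{\Omega}_{1,n}\oplus\widetilde{\Omega}_{2,n-2}
\]
is injective if and only if $n\le 11$.
\end{theorem}

The cases $n=9,10,11$ use a computer calculation of Bibby, Chan, Gadish and Yun \cite{BCGY}.
The other cases do not.

\subsubsection{Traces of arbitrary loop order}

Put $F^r\cok(n)=\bigcap_{s<r}\Ker\Tr_s$.
Thus $\Tr_r$ detects something that the lower traces miss exactly when it is nonzero on $F^r\cok(n)$.

\begin{theorem}\label{thm:all}
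For every $r\ge2$ there is an integer $n_r$ with
\[
3r\le n_r\le \tfrac72 r+4
\]
such that, for $g\gg n$, the trace $\Tr_r$ is nonzero on $F^r\cok(n)$ if and only if $n\ge n_r$.
Moreover, $n_2=6$, $n_3=12$ and $n_4\le13$.
\end{theorem}

In particular, no finite set of loop traces detects the Johnson cokernel in all degrees.
For $n\ge3$, the least $\rho(n)$ such that $\Tr_1\oplus\dots\oplus\Tr_{\rho(n)}$ is stably injective on $\cok(n)$ satisfies
\[
\Bigl\lfloor\frac{2n-8}{7}\Bigr\rfloor\le\rho(n)\le\Bigl\lfloor\frac n3\Bigr\rfloor .
\]
We do not determine $n_r$ for $r\ge4$, and the gap between the slopes $2/7$ and $1/3$ remains open.

\subsubsection{Reduction to a pentagon equation}

For a vector space $V$, let $\fa_p$ be the Lie algebra generated by elements $x^i$, linear in $x\in V$, and $t_{ij}=t_{ji}$, where $1\le i,j\le p$ and $i\ne j$.
The relations are
\[
[x^i,x'^j]=[t_{ij},x^k]=[t_{ij},x^i+x^j]=[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0
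\]
for $x,x'\in V$ and distinct $i,j,k,l$.
For $\psi=\psi(x,y)$ in the free Lie algebra $\Lie(V\oplus\Q y)$, consider the following equation in $\fa_3$:
\[
\psi(x^1,t_{12}+t_{13})+\psi(x^2,t_{23})=\psi(x^1,t_{12})+\psi(x^1+x^2,t_{13}+t_{23}).
\tag{P}
\]
The first argument indicates the substitution made for every $x\in V$.
When $\dim V=1$, this is the lowest depth part of Drinfeld's pentagon equation \cite{Dri91}.
Taking $V$ with basis $x_1,\dots,x_d$, let $\Pent_{r,d}$ be the space of solutions of (P) that have degree $r$ in $y$ and degree one in each $x_i$.

\begin{theorem}\label{thm:reduction}
Let $g\gg n\ge2$.
\begin{enumerate}
\item[$(1)$]
The preimage of $F^{r+1}\cok(n)$ in $\h(n)$ is the common kernel of the first $r$ higher Enomoto--Satoh traces of \cite{NW26}.
\item[$(2)$]
Let $r\ge2$ and $d=n+1-2r\ge0$.
Then $\Tr_r$ is nonzero on $F^r\cok(n)$ if and only if $\Pent_{r,d}\ne0$.
\end{enumerate}
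\end{theorem}

\begin{remark}
The proof identifies $\Pent_{r,m-1}$ with the dual of the top weight part of $H^{4r-4+m}(\M_{r,m})$, where $\M_{r,m}$ is the moduli space of $m$-pointed curves of genus $r\ge2$.
For $m\ge1$, this degree is the virtual cohomological dimension.
Our results show that the top weight part vanishes for $m\le r+1$ and is nonzero for $m\ge\frac32r+6$.
\end{remark}

\subsection{Organization}

Section~\ref{sec:graph} compares Conant's traces with the loop filtration of a graph complex.
Section~\ref{sec:pent} proves Theorem~\ref{thm:reduction}.
Section~\ref{sec:van} shows that (P) has no nonzero solution with $d\le r$.
Section~\ref{sec:sol} constructs solutions and proves Theorems~\ref{thm:two} and~\ref{thm:all}.

\subsection{Notation}

\begin{itemize}
\item
We write $g\gg n$ when $g$ exceeds a bound depending only on $n$.
The space $H^{\langle m\rangle}\subset H^{\otimes m}$ is the common kernel of all contractions.
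\item
Lie elements are expanded into words in the tensor algebra.
Reversing all words multiplies a Lie element of degree $N$ by $(-1)^{N-1}$.
\item
The tensor algebra $\T$ of $V$ is a Hopf algebra with $V$ primitive, counit $\varepsilon$ and antipode $u\mapsto\overline u$.
A dot denotes its adjoint action.
\item
For Lie elements $a,b$, let $\langle a,b\rangle$ be the Jacobi diagram obtained by gluing their roots.
This pairing is symmetric and invariant.
We count the strut $\langle a,b\rangle$, where $a$ and $b$ are generators, as a tree.
\end{itemize}

\section{Graph complexes and the loop traces}\label{sec:graph}

\subsection{The hairy graph complex}

For a vector space $W$, let $\G(W)$ be spanned by finite connected graphs without self-loops, with hairs colored multilinearly by $W$.
Every vertex has valence at least three, hairs included.
The set of edges and hairs is totally ordered, and an odd reordering changes the sign.
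A graph with first Betti number $r$, with $m$ hairs and with $e$ edges has \emph{weight} $n=2r-2+m$ and \emph{cohomological degree} $e-n+1$.
The differential $\delta$ splits a vertex in all possible ways.
It preserves the subspace $\G_{r,m}(W)$ with given $r$ and $m$.
Define the $S_m$-module $K_{r,m}$ by
\[
H^1(\G_{r,m}(W))=K_{r,m}\otimes_{S_m}W^{\otimes m}.
\]
We use three known facts.

\begin{enumerate}
\item[(G1)]
The cohomology of $\G_{0,m}(W)$ lies in degree $0$, and is the space of $W$-colored tree-shaped Jacobi diagrams with $m$ leaves.
This is the Koszul duality of the commutative and Lie operads.

\item[(G2)]
For $r\ge1$, the multilinear part of $H^k(\G_{r,m})$ is the weight zero compactly supported cohomology $W_0H_c^{n+k-1}(\M_{r,m})$, twisted by the sign representation \cite{CGP22}.
The virtual cohomological dimension of $\M_{r,m}$ is $4r-4+m$ for $m\ge1$, and $4r-5$ for $m=0$ \cite{Har86}.
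Hence $H^k(\G_{r,m}(W))=0$ for $r\ge1$ and $k\le0$, and $K_{r,0}=0$.

\item[(G3)]
For $W=H$, a second differential $\delta_{\rm glue}$ joins two hairs into an edge by the symplectic form.
Fix the weight $n$, and let $\G_{\ge r}$ be the span of the graphs with at least $r$ loops, with differential $\delta+\delta_{\rm glue}$.
If $g\ge3n\ge6$, the connecting homomorphism $\h(n)=H^0(\G_{\ge0}/\G_{\ge1})\to H^1(\G_{\ge1})$ induces an isomorphism
\[
\cok(n)\cong H^1(\G_{\ge1}).
\]
The common kernel of the first $r$ higher Enomoto--Satoh traces is $H^0(\G_{\ge0}/\G_{\ge r+1})\subset\h(n)$.
See \cite[Sections~3.2 and~3.3]{NW26}, which rest on \cite{FNW23}.
\end{enumerate}

\subsection{Comparison of two filtrations}

By (G2), for $r\ge1$ there are exact sequences
\begin{equation}\label{eq:exact}
0\to H^1(\G_{\ge r+1})\to H^1(\G_{\ge r})\to H^1(\G_{r,n+2-2r}(H)).
\end{equation}
So the spaces $H^1(\G_{\ge r})$ form a decreasing filtration of $\cok(n)$.

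\begin{proposition}\label{prop:filt}
Let $g\gg n\ge2$ and $r\ge1$.
Then $F^r\cok(n)=H^1(\G_{\ge r})$.
The trace $\Tr_r$ is nonzero on this space if and only if $K_{r,n+2-2r}\ne0$.
\end{proposition}

\begin{proof}
Let $H^-$ be $H$ with the opposite form, and put $H'=H\oplus H\oplus H^-$.
For every $t\in\Q$, the map
\[
j_t\colon H\to H',\qquad v\mapsto(v,tv,tv)
\]
is a symplectic embedding.
Let $P$ be a homogeneous polynomial functor of degree $m$, and let $0\ne w\in P(H)$.
Then $P(j_t)w$ is a polynomial in $t$ of degree exactly $m$, because its coefficient of $t^m$ is the image of $w$ under the injection induced by $v\mapsto(0,v,v)$.

Take $0\ne X\in\cok(n)$.
Its image $X_t$ under $j_t$ is a polynomial in $t$ with values in the Johnson cokernel of $H'$.
We compute its degree in two ways.

Let $s$ be the least index with $\Tr_s(X)\ne0$.
The traces are natural for symplectic embeddings, and $\widetilde{\Omega}_{r,m}$ is a homogeneous polynomial functor of degree $m$ in the underlying vector space.
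Since the traces are jointly injective for $H'$, we get $\deg X_t=n+2-2s$.

Let $s'$ be the greatest index with $X\in H^1(\G_{\ge s'})$.
Then $X$ is represented by graphs with at most $n+2-2s'$ hairs, so $\deg X_t\le n+2-2s'$.
By \eqref{eq:exact}, the image of $X$ in $H^1(\G_{s',n+2-2s'}(H))$ is nonzero.
Since \eqref{eq:exact} is natural, $\deg X_t=n+2-2s'$.
Thus $s=s'$, which proves the first assertion.

Put $m=n+2-2r$.
By \eqref{eq:exact}, the quotient $F^r\cok(n)/F^{r+1}\cok(n)$ embeds in $K_{r,m}\otimes_{S_m}H^{\otimes m}$.
The image contains $K_{r,m}\otimes_{S_m}H^{\langle m\rangle}$, since $\delta_{\rm glue}$ kills graphs colored by $H^{\langle m\rangle}$.
For $g\ge m$, this subspace is nonzero whenever $K_{r,m}$ is.
\end{proof}

\section{The linearized pentagon equation}\label{sec:pent}

The arguments of this section adapt to graphs with colored hairs the methods of \v{S}evera and Willwacher \cite{SW11}, Turchin \cite{Tur10} and Willwacher \cite{Wil15}.

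\subsection{A Lie algebra of trees}

Let $\F_p$ be the span of the tree-shaped Jacobi diagrams colored by $V$ and $y_1,\dots,y_p$ that have at least one leaf colored by some $y_i$.
The \emph{depth} of a tree is the number of such leaves minus one.
Define the Lie element $\partial_if$ by requiring that the part of $f(\dots,y_i+y',\dots)$ linear in $y'$ be $\langle y',\partial_if\rangle$.
Then
\[
\{f,f'\}=\sum_i\langle y_i,[\partial_if,\partial_if']\rangle
\]
is a Lie bracket, graded by depth.
It is the usual bracket of special derivations \cite{Dri91,AT12}.
For $p=1$ we write $y=y_1$ and $\partial=\partial_1$.

The assignment $x^i\mapsto\langle x,y_i\rangle$, $t_{ij}\mapsto\langle y_i,y_j\rangle$ defines a Lie homomorphism $\fa_p\to\F_p$.
The substitutions $y_i\mapsto y_i+y_{i+1}$ and the order-preserving relabelings are Lie homomorphisms $\F_p\to\F_{p+1}$ which preserve the images of the $\fa_p$.
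Their alternating sum is the usual cosimplicial differential.
On $\F_1$ it is $-\Delta$, where
\[
\Delta f=f(y_1+y_2)-f(y_1)-f(y_2).
\]
We recall the multilinear part of the cobar cohomology of a polynomial coalgebra:
\begin{equation}\label{eq:cobar}
H^p\bigl((\Q^\bullet)^{\otimes k}\bigr)=
\begin{cases}
\text{the sign representation of }S_k,& p=k,\\
0,& p\ne k.
\end{cases}
\end{equation}

\subsection{A graph model for $\fa_p$}

Let $\J_p$ be spanned by two kinds of elements.
The first are the graphs of $\G(V\oplus\Q y_1\oplus\dots\oplus\Q y_p)$ having at least one hair colored by some $y_i$.
The second are the struts $\langle x,y_i\rangle$ and $\langle y_i,y_j\rangle$, $i\ne j$, placed in degree $0$.
The differential is $\delta+\delta'$.
Here $\delta'$ chooses at least two hairs of one color $y_i$, joins them at a new vertex, and gives that vertex one hair colored $y_i$.
The \emph{depth} of a graph is its number of loops plus its number of $y$-hairs, minus one.
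It is preserved by the differential.

Regard each $y_i$ as an external vertex, and each $V$-colored hair as ending at its own univalent external vertex.
Then the multilinear parts of $\J_p$ are subcomplexes of the complexes of internally connected graphs of \cite{SW11}.
The bracket defined there makes $H^0(\J_p)$ a Lie algebra, and discarding graphs with loops gives a Lie homomorphism $H^0(\J_p)\to\F_p$.

\begin{lemma}\label{lem:model}
The cohomology of $\J_p$ lies in degree $0$.
The maps $H^0(\J_p)\to\F_p$ and $\fa_p\to\F_p$ are injective and have the same image.
Moreover, $\fa_p$ is the direct sum of $\fa_{p-1}$ and the free Lie algebra on the $x^p$ and the $t_{jp}$.
\end{lemma}

\begin{proof}
First let $p=1$.
Call a graph a \emph{core} if it has at least two $y$-hairs.
For a core $\Gamma$, let $\mu(\Gamma)$ be the graph obtained by joining all its $y$-hairs at a new vertex with one $y$-hair.
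If a graph other than a strut has exactly one $y$-hair, delete that hair and its vertex, and turn the loose ends into $y$-hairs.
Repeat this on the resulting components that have one $y$-hair.
This writes every graph uniquely as a rooted tree in which each vertex has at least two children, and whose leaves are labeled by elements of $V$, by cores $\Gamma$, or by graphs $\mu(\Gamma)$.
A leaf labeled $\Gamma$ is attached by all of its $y$-hairs.

Filter by the total number of edges and hairs in the cores.
A term of the differential increases this number if it splits a vertex of a core, or if it separates the $y$-hairs of a core.
The other terms preserve it: they split a vertex of the rooted tree, or replace a label $\Gamma$ by $\mu(\Gamma)$.
The labels $\Gamma$ and $\mu(\Gamma)$ span an acyclic complex.
Hence the graphs containing a core span an acyclic subcomplex.
The quotient is the complex of trees with one $y$-hair, whose cohomology is $\langle y,\Lie(V)\rangle$ in degree $0$ by (G1).

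For general $p$, write $\J_p=\J_{p-1}\oplus\J'$, where $\J'$ is spanned by the graphs having a $y_p$-hair.
Filter $\J'$ by the number of hairs colored $y_1,\dots,y_{p-1}$.
The associated graded is the complex just treated, with $V$ replaced by $W=V\oplus\Q y_1\oplus\dots\oplus\Q y_{p-1}$.
So $H^*(\J')\cong\langle y_p,\Lie(W)\rangle$, by taking the trees with one $y_p$-hair.
By induction, $H^*(\J_p)$ lies in degree $0$ and embeds in $\F_p$.
Its image is a Lie subalgebra containing the struts, so it contains the image of $\fa_p$.

The defining relations show that $\fa_p$ is spanned by the image of $\fa_{p-1}$ and the Lie polynomials $\phi(x^p,t_{1p},\dots,t_{p-1,p})$.
In $\F_p$, the part of such a polynomial that is linear in $y_p$ is
\begin{equation}\label{eq:linear}
\langle y_p,\phi(x,y_1,\dots,y_{p-1})\rangle .
\end{equation}
The remaining assertions follow by induction.
\end{proof}

We now regard $\fa_p$ as a subalgebra of $\F_p$.
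By the lemma, with the indices $1$ and $2$ exchanged, each element of $\fa_2$ of depth $r\ge1$ is $\psi(x^1,t_{12})$ for a unique $\psi\in\Lie(V\oplus\Q y)$ of degree $r$ in $y$.
Equation (P) says that this element is a cosimplicial cocycle.

The ideal generated by $y$ in $\Lie(V\oplus\Q y)$ is the free Lie algebra on $\T\cdot y\cong\T$.
Let $\sigma$ be its automorphism $u\cdot y\mapsto\overline u\cdot y$.
The relations of $\fa_2$ give
\begin{equation}\label{eq:swap}
\psi(x^1,t_{12})=(\sigma\psi)(x^2,t_{12}).
\end{equation}

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[$(1)$]
If $f\in\F_1$ has depth $r\ge1$ and $\Delta f\in\fa_2$, then $\psi=\partial f$ satisfies \emph{(P)}, $\Delta f=\psi(x^1,t_{12})$, and $\sigma\psi=\psi$.
\item[$(2)$]
Every solution of \emph{(P)} of degree $r\ge2$ in $y$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Delta f=\psi(x^1,t_{12})$.
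Comparing the parts linear in $y_1$, as in \eqref{eq:linear}, gives $\psi=\partial f$.
A coboundary is a cocycle, so (P) holds.
Since $\Delta f$ is symmetric in $y_1$ and $y_2$, formula \eqref{eq:swap} gives $\sigma\psi=\psi$.

(2) By \eqref{eq:cobar} with $k=r+1\ge3$, the depth $r$ part of $H^2(\F_\bullet)$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

Part (1) follows from Proposition~\ref{prop:filt} and (G3).
For part (2), it is enough to prove
\begin{equation}\label{eq:KP}
K_{r,d+1}\cong\Pent_{r,d}\qquad(r\ge2,\ d\ge0).
\end{equation}
The coface maps commute with $\delta+\delta'$, so $\J_\bullet$ is a double complex, with $\J_0=0$.
Consider its part of depth $r$ that is multilinear in $x_1,\dots,x_d$.
This part contains no struts, and its cohomological degrees are bounded independently of $p$.
We compute its total cohomology in degree $2$ in two ways.

First take the cohomology of $\delta+\delta'$.
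By Lemma~\ref{lem:model} we obtain $H^2(\fa_\bullet)$.
As $\fa_1$ has no element of positive depth, this is $\Pent_{r,d}$.

Next take the cosimplicial cohomology first.
By \eqref{eq:cobar}, the $p$th column becomes the space of graphs with exactly $p$ antisymmetrized $y$-hairs, and hence with $r+1-p$ loops.
The induced differential is $\delta$, since $\delta'$ lowers the number of $y$-hairs.
Let $E^{p,q}$ be its cohomology in degree $q$.
By (G1) and (G2), we have $E^{p,q}=0$ if $q<0$, and also if $q=0$ and $p\ne r+1$.
Since $r+1\ge3$, there is no term of total degree $1$, and the only term of total degree $2$ is $E^{1,1}=K_{r,d+1}$.
The higher differentials lower $p$, so they vanish on $E^{1,1}$.
This proves \eqref{eq:KP}.
\qed

\section{Vanishing of solutions}\label{sec:van}

The goal of this section is the following.

\begin{theorem}\label{thm:van}
If $r\ge2$ and $d\le r$, then $\Pent_{r,d}=0$.
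\end{theorem}

The main step, Proposition~\ref{prop:drop}, says that a solution of (P) is determined by its words without two consecutive $y$'s.
This statement was suggested by the theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} that multiple zeta values are spanned by those whose indices contain no $1$.
We prove it by evaluating (P) in a representation where two of the four terms vanish.
The same general strategy, with other representations, is used for the odd pentagon equation in \cite{NW26b}, following the proof of the Deligne--Drinfeld conjecture \cite{OAI}.

\subsection{A representation of $\fa_3$}

Let $V$ have basis $x_1,\dots,x_d$.
Let $U$ be the quotient of $\T$ by the elements of degree greater than $d$.
Let $G\subset U^\times$ be the unipotent group whose Lie algebra is the image of $\Lie(V)$.
Let $M$ be the tensor algebra on the vector space $U$, and write $Y(u)\in M$ for the generator corresponding to $u\in U$.
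The group $G$ acts on $U$ by conjugation, and hence on $M$ by algebra automorphisms.

For $a\in G$, let $Y_1(a)$ be left multiplication by $Y(a)$ on $M$.
Let $Y_2(a)=-Y_1(1)$, which does not depend on $a$; we also write it as $Y_2$.
Define $Y_3(b)$ for $b\in G$ recursively by $Y_3(b)1=Y(1)$ and
\begin{equation}\label{eq:Y3}
Y_3(b)\bigl(Y(u)w\bigr)=Y(u)\,Y_3(b)w+[Y(1),Y(ub^{-1})]\,(b\cdot w),\qquad w\in M.
\end{equation}
These operators depend polynomially on their arguments.
Induction on the length of $w$ gives
\begin{equation}\label{eq:Yprops}
c\,Y_i(a)\,c^{-1}=Y_i(cac^{-1})\quad(c\in G),\qquad Y_1(1)=-Y_2(1)=Y_3(1).
\end{equation}
From now on, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

\begin{lemma}\label{lem:R}
For $h_1,h_2,h_3\in G$, the operator
\[
R_j=[Y_k(h_k^{-1}h_j),Y_i(h_i^{-1}h_j)]\,h_j^{-1}
\]
on $M$ is independent of $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:Yprops}, multiplying all $h_l$ on the right by $c$ replaces $R_j$ by $c^{-1}R_j$.
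So we may assume $(h_1,h_2,h_3)=(a^{-1},1,b^{-1})$.
Then
\[
R_2=[Y_3(b),Y_1(a)],\quad R_3=[Y_1(ab^{-1}),Y_2]\,b,\quad R_1=[Y_2,Y_3(ba^{-1})]\,a .
\]
The equality $R_2=R_3$ is \eqref{eq:Y3}.
Applied to the pair $(1,ba^{-1})$ in place of $(a,b)$, it reads
\[
[Y_2,Y_3(ba^{-1})]=[Y_1(ab^{-1}),Y_2]\,ba^{-1}.
\]
Multiplying by $a$ on the right gives $R_1=R_3$.
\end{proof}

Let $\cO_l$ be the space of polynomial maps $\phi\colon G^l\to M$ such that
\[
\phi(h_1c,\dots,h_lc)=c^{-1}\cdot\phi(h_1,\dots,h_l).
\]
Put $N=\cO_3\otimes\bigl(\Q^3/\Q(e_1+e_2+e_3)\bigr)$.
Define maps
\[
p_i\colon\cO_1\to\cO_2,\quad q\colon\cO_2\to\cO_1,\quad P_i\colon\cO_2\to N,\quad Q_i\colon N\to\cO_2
\]
by the formulas
\begin{align*}
(p_i\chi)(h',h)&=Y_i(h'^{-1}h)\chi(h),\qquad\quad (q\phi)(h)=\phi(h,h),\\
P_i\phi&=Y_k(h_k^{-1}h_j)\phi(h_i,h_j)\,e_j-Y_j(h_j^{-1}h_k)\phi(h_i,h_k)\,e_k,\\
Q_i\Bigl(\sum_l\Phi_le_l\Bigr)(h',h)&=(\Phi_j-\Phi_k)\big|_{h_i=h',\ h_j=h_k=h}.
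\end{align*}
They satisfy
\begin{equation}\label{eq:PQ}
\sum_iP_ip_i=0,\qquad\sum_iqQ_i=0,\qquad Q_iP_l=-p_iq\quad(l\ne i).
\end{equation}
Indeed, the coefficient of $e_j$ in $\sum_iP_ip_i\chi$ is $R_j\chi(1)$, so the first identity follows from Lemma~\ref{lem:R}.
The other two follow directly from the formulas.
We also have $Q_iP_i=Y_j(1)+Y_k(1)$, so \eqref{eq:Yprops} gives
\begin{equation}\label{eq:nil}
Q_1P_1=Q_3P_3=0.
\end{equation}

Put $T_i=P_iQ_i$ and $Z_i=p_iq$.
By \eqref{eq:PQ},
\begin{equation}\label{eq:inter}
Q_i(T_j+T_k)=Z_iQ_i,\qquad(T_j+T_k)P_i=P_iZ_i .
\end{equation}
Thus $T_i(T_j+T_k)=P_iZ_iQ_i=(T_j+T_k)T_i$.

Let $x^i$ act on $N$ as the derivative at $s=0$ of the substitution $h_i\mapsto e^{-sx}h_i$.
Let $x^L$ and $x^R$ be the analogous operators for the first and second variables of $\cO_2$.
Both $P_i$ and $Q_i$ intertwine $x^i$ with $x^L$, and $x^j+x^k$ with $x^R$.
Hence $T_i$ commutes with $x^i$ and with $x^j+x^k$.
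Therefore $t_{jk}\mapsto T_i$ defines a representation of $\fa_3$ on $N$.

\subsection{Words without consecutive $y$'s}

Write the words of $\psi\in\Pent_{r,d}$ as $u_0yu_1y\cdots yu_r$, where each $u_l$ is a possibly empty word in $x_1,\dots,x_d$.

\begin{proposition}\label{prop:drop}
Let $r\ge2$ and $\psi\in\Pent_{r,d}$.
Suppose that $\psi$ contains no word in which $u_0,\dots,u_{r-1}$ are all nonempty.
Then $\psi=0$.
\end{proposition}

\begin{proof}
By reversal, $\psi$ also contains no word in which $u_1,\dots,u_r$ are all nonempty.
Evaluate (P) on $N$, and compose with $Q_1$ on the left and $P_3$ on the right.

A word contributes to $Q_1\psi(x^2,T_1)$ the operator
\[
(Q_1u_0P_1)(Q_1u_1P_1)\cdots(Q_1u_{r-1}P_1)\,Q_1u_r .
\]
This is zero by the hypothesis and \eqref{eq:nil}.
In the same way, $\psi(x^1,T_3)P_3=0$.
By \eqref{eq:inter} and $Q_1P_3=-p_1q$, the remaining two terms of (P) give
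\[
\psi(x^L,Z_1)\,p_1q=p_1q\,\psi(x^R,Z_3).
\]
Apply both sides to the constant function $1\in\cO_2$, and evaluate at $(h',h)=(1,1)$.
The right side gives an element of $Y(1)M$.

For the left side, note that a word $u$, acting through $x^L$, satisfies
\[
(u\,p_1\chi)(h',h)=Y(h'^{-1}uh)\,\chi(h).
\]
So the word $u_0y\cdots yu_r$ contributes $Y(u_0)Y(u_1)\cdots Y(u_r)$.
These elements of $M$ are linearly independent.
It follows that every word of $\psi$ has $u_0$ empty, that is, it begins with $y$.

Order the letters so that $y$ is the greatest.
The lexicographically least word of a nonzero homogeneous Lie element is a Lyndon word \cite[Chapter~5]{Reu93}.
The only Lyndon word beginning with $y$ is $y$ itself.
Since $r\ge2$, we conclude that $\psi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}

For $d<r$, the hypothesis of Proposition~\ref{prop:drop} holds automatically.
Let $d=r$.
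For $\pi\in S_r$, let $c(\pi)$ be the coefficient of $x_{\pi(1)}y\cdots x_{\pi(r)}y$ in $\psi\in\Pent_{r,r}$.
It suffices to prove $c=0$.

By Lemma~\ref{lem:tree}, we have $\sigma\psi=\psi$ and $\psi=\partial f$ for some $f\in\F_1$.
Under the map $\langle a,b\rangle\mapsto ab$ from trees to cyclic words, $\partial$ becomes the cyclic derivative.
So the coefficient of a word $w$ in $\psi$ depends only on the cyclic word $yw$.

{\em Step 1}.
We show that $\psi$ has a further symmetry.
Regard $\psi$ as an element of $(\T\cdot y)^{\otimes r}\cong\T^{\otimes r}$.
Any map of $r$-tuples given by group words acts on $\T^{\otimes r}$ through the Hopf operations.
Identities between such maps can be checked on tuples $(h_1,\dots,h_r)$ of group-like elements of the completion of $\T$.
Such a tuple corresponds to
\[
h_1yh_1^{-1}\cdots h_ryh_r^{-1}=\gamma_1y\gamma_2y\cdots\gamma_ry\gamma_0,
\]
where $\gamma_1=h_1$, $\gamma_l=h_{l-1}^{-1}h_l$ for $2\le l\le r$, and $\gamma_0=h_r^{-1}$.
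The two symmetries of $\psi$ found above are
\begin{align*}
\sigma(h_1,\dots,h_r)&=(h_1^{-1},\dots,h_r^{-1}),\\
\tau(h_1,\dots,h_r)&=(h_1^{-1}h_2,\dots,h_1^{-1}h_r,h_1^{-1}).
\end{align*}
The map $\tau$ permutes $\gamma_0,\dots,\gamma_r$ cyclically.
We have
\[
\sigma\tau(h)=(h_2^{-1}h_1,\dots,h_r^{-1}h_1,h_1),\qquad
\tau\sigma(h)=(h_1h_2^{-1},\dots,h_1h_r^{-1},h_1).
\]
The second tuple is the first one conjugated by its last entry.
Hence $\psi$ is invariant under simultaneous conjugation by $h_r=\gamma_0^{-1}$.
Using $\tau$, it is also invariant under simultaneous conjugation by $\gamma_1$.

{\em Step 2}.
We show that $c$ is constant.
In the coordinates $\gamma_1,\dots,\gamma_r$, the element $\psi$ becomes $\sum u_1\otimes\dots\otimes u_r$, where $\sum u_1y\cdots u_ry$ is the sum of its terms ending in $y$.
Apply $\varepsilon$ to the first factor of the invariance found in Step~1.
This gives
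\[
\sum\bigl(u_1-\varepsilon(u_1)\bigr)\cdot(u_2\otimes\dots\otimes u_r)=0 .
\]
The adjoint action preserves the decomposition $\T=\Q\oplus\Ker\varepsilon$.
Project onto $(\Ker\varepsilon)^{\otimes(r-1)}$.
Since $d=r$, only the terms with all $u_l\in V$ remain, and we obtain
\[
\sum_{\pi\in S_r}c(\pi)\sum_{l=2}^r x_{\pi(2)}\otimes\dots\otimes[x_{\pi(1)},x_{\pi(l)}]\otimes\dots\otimes x_{\pi(r)}=0 .
\]
So $c(\pi)=c(\pi\circ(1\,l))$ for every $l$, and $c$ is constant.

{\em Step 3}.
By reversal, the word $yx_r\cdots yx_1$ has coefficient $-c$ in $\psi$.
By cyclic invariance, it has the same coefficient as $x_ry\cdots x_1y$, which is $c$.
Thus $c=0$.
\qed

\section{Construction of solutions}\label{sec:sol}

\begin{lemma}\label{lem:mono}
If $r\ge2$ and $\Pent_{r,d}\ne0$, then $\Pent_{r,d+1}\ne0$.
\end{lemma}

\begin{proof}
We have $d\ge1$ by Theorem~\ref{thm:van}.
The substitution $x_d^i\mapsto[x_d^i,x_{d+1}^i]$ respects the relations of $\fa_3$.
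So $x_d\mapsto[x_d,x_{d+1}]$ sends solutions of (P) to solutions.
This map is injective on Lie elements.
\end{proof}

\subsection{A Lie superalgebra of solutions}

The spaces and maps in Section~\ref{sec:pent} are given by Schur functors of $V$.
They therefore make sense for a super vector space $V$, with the Koszul sign rule.
A nonzero solution of degree $d$ in such a $V$ and degree $r$ in $y$ implies $\Pent_{r,d}\ne0$.

From now on, $V=\Q x$ with $x$ \emph{odd}, and $y$ is even.
Let $\mathfrak s\subset\F_1$ be the span of the elements $f$ of positive depth such that
\[
\{x^1,f\}=0\qquad\text{and}\qquad\Delta f\in\fa_2 .
\]
By Lemma~\ref{lem:tree}(1), $\partial f$ solves (P) for every $f\in\mathfrak s$.

\begin{lemma}\label{lem:closed}
The space $\mathfrak s$ is closed under the bracket.
\end{lemma}

\begin{proof}
The first condition is clearly preserved.
For $f\in\mathfrak s$, put $\widehat f=f(y_1)+f(y_2)$.
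This element commutes with $x^1$ and $x^2$.
By the formula for the bracket, $f(y_1+y_2)$ commutes with $t_{12}$, so
\[
\{\widehat f,t_{12}\}=-\{\Delta f,t_{12}\}\in\fa_2 .
\]
Thus $\widehat f$ normalizes $\fa_2$.
For $f,f'\in\mathfrak s$ we obtain
\[
\Delta\{f,f'\}=\{\widehat f+\Delta f,\widehat{f'}+\Delta f'\}-\{\widehat f,\widehat{f'}\}\in\fa_2 .\qedhere
\]
\end{proof}

Put $z_a=\ad_x^a(y)$.
These elements freely generate the ideal generated by $y$.
With $\eta=\frac12[x,x]$, we have $z_2=[\eta,y]$.
Define
\[
B=\langle z_1,[z_1,z_1]\rangle,\qquad E=\langle z_2,z_2\rangle .
\]
The tree $B$ is odd, with $(r,d)=(2,3)$, where $r$ is the depth and $d$ is the degree in $x$.
The tree $E$ is even, with $(r,d)=(1,4)$.
Up to nonzero scalars,
\[
\partial B=[z_1,z_2],\qquad\partial E=z_4 .
\]

For $f\in\F_1$, let $D_f$ be the derivation with $D_fx=0$ and $D_fy=[y,\partial f]$.
Then $\{f,f'\}=D_f(f')$, and
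\begin{equation}\label{eq:ihara}
\partial\{f,f'\}=D_f\partial f'-(-1)^{|f||f'|}D_{f'}\partial f+[\partial f,\partial f'],
\end{equation}
where $|f|$ is the parity of $f$.

\begin{lemma}
The trees $B$ and $E$ belong to $\mathfrak s$.
\end{lemma}

\begin{proof}
Inner derivations act trivially on trees.
So $D_{x^1}$ acts on trees as the derivation $x\mapsto[x,x]$, $y\mapsto0$.
This derivation kills $\eta$, and hence $E$.
It sends $z_1$ to $2[x,z_1]$, so it acts on $B$ as an inner derivation and kills it too.

The tree $\Delta E$ is a multiple of $\langle y_1,\ad_x^4y_2\rangle=\ad_{x^1}^4(t_{12})$, which lies in $\fa_2$.
For $\psi=\partial B$, we have
\[
\Delta B=\langle y_1,\psi(x,y_2)\rangle+\langle y_2,\psi(x,y_1)\rangle .
\]
On the other hand, \eqref{eq:linear} and \eqref{eq:swap} give
\[
\psi(x^1,t_{12})=\langle y_1,\psi(x,y_2)\rangle+\langle y_2,(\sigma\psi)(x,y_1)\rangle .
\]
As $x$ and $\eta$ are Lie elements, $\sigma z_1=-z_1$ and $\sigma z_2=-z_2$.
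Therefore $\sigma\psi=\psi$ and $\Delta B\in\fa_2$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
The space $\Pent_{r,d}$ is nonzero for $(r,d)=(2,3)$ and $(4,6)$.
It is also nonzero for $(r,d)=(2k+1,3k+4)$ and $(2k+2,3k+8)$, for every $k\ge1$.
\end{proposition}

\begin{proof}
The pair $(2,3)$ is given by $B$.
Put $f_0=E$ and $f_{k+1}=\{B,f_k\}$.
By Lemma~\ref{lem:closed}, it is enough to show that $\partial\{B,B\}$, $\partial f_k$ and $\partial\{E,f_k\}$ are nonzero.
We expand in words in the letters $z_a$, and use \eqref{eq:ihara} together with
\[
D_f(z_a)=\pm\ad_x^a[z_0,\partial f].
\]
In particular, the largest index in $D_B(z_a)$ is $a+2$, and it occurs only in a nonzero multiple of $[z_0,[z_1,z_{a+2}]]$.

Since $B$ is odd, $\partial\{B,B\}=2D_B\partial B+[\partial B,\partial B]$.
This contains the word $z_1z_0z_1z_4$.

Next we prove by induction that the largest index in $\partial f_k$ is $L=2k+4$, and that $\partial f_k$ contains the word $(z_0z_1)^kz_L$.
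This is clear for $k=0$.
Consider the three terms of $\partial f_{k+1}$ in \eqref{eq:ihara}.
None of them has an index greater than $L+2$, and $[\partial B,\partial f_k]$ does not involve $z_{L+2}$.
In $D_{f_k}\partial B$, the letter $z_{L+2}$ occurs only in $[z_1,[z_0,\ad_x^2\partial f_k]]$.
So each word of this term that ends in $z_{L+2}$ begins with $z_1$.
In $D_B\partial f_k$, the word $(z_0z_1)^{k+1}z_{L+2}$ arises only from $(z_0z_1)^kz_L$, and with a nonzero coefficient.
This completes the induction.

Finally, let $k\ge1$, and consider the word $z_0(z_0z_1)^kz_{L+4}$ in $\partial\{E,f_k\}$.
It occurs in $D_{f_k}(z_4)$, through the term $[z_0,\ad_x^4\partial f_k]$.
It does not occur in $[\partial E,\partial f_k]$.
Nor does it occur in $D_E\partial f_k$, where every word ending in $z_{L+4}$ ends in $z_0z_{L+4}$.
Hence $\partial\{E,f_k\}\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

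For $r\ge2$, let $d_r$ be the least $d$ with $\Pent_{r,d}\ne0$.
It exists by Proposition~\ref{prop:nonzero}.
Put $n_r=2r-1+d_r$.
By Theorem~\ref{thm:reduction}(2) and Lemma~\ref{lem:mono}, for $n\ge2r-1$ the trace $\Tr_r$ is nonzero on $F^r\cok(n)$ exactly when $n\ge n_r$.
For $n=2r-2$ it vanishes there, by Proposition~\ref{prop:filt} and $K_{r,0}=0$.
For smaller $n$ there is no $r$-loop trace.

Theorem~\ref{thm:van} gives $d_r\ge r+1$, that is, $n_r\ge3r$.
Proposition~\ref{prop:nonzero} gives $n_2\le6$, $n_4\le13$, and
\[
n_{2k+1}\le7k+5,\qquad n_{2k+2}\le7k+11\qquad(k\ge1).
\]
Thus $n_r\le\frac72r+4$ for all $r\ge2$.
We also obtain $n_2=6$ and $n_3\le12$.

By \cite[Table~1]{BCGY}, we have $W_0H_c^{m+4}(\M_{3,m})=0$ for $1\le m\le7$.
By (G2) and \eqref{eq:KP}, this means $\Pent_{3,d}=0$ for $d\le6$.
Hence $n_3=12$.
\qed

\subsection{Proof of Theorem~\ref{thm:two}}

The kernel of $\Tr_1\oplus\Tr_2$ is $F^3\cok(n)$.
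Since all the traces together are injective, this kernel is zero if and only if $\Tr_r$ vanishes on $F^r\cok(n)$ for every $r\ge3$.
By Theorem~\ref{thm:all}, this holds if and only if $n<n_r$ for every $r\ge3$.
As $n_3=12$ and $n_r\ge3r\ge12$ for $r\ge4$, the condition is $n\le11$.
\qed

\begin{remark}
The table in \cite{BCGY} also shows that $K_{3,8}$ is the sign representation.
This agrees with the solution $\partial\{B,E\}$ found above.
By the proof of Proposition~\ref{prop:filt}, it gives a copy of the irreducible representation $[1^8]_\Sp$ in $\cok(12)$ on which $\Tr_1$ and $\Tr_2$ both vanish.
In the same way, $B$ gives the copy of $[1^4]_\Sp$ in $\cok(6)$ that Kuno and Sato detect with $\Tr_2$.
\end{remark}

\end{document}
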